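\documentclass[10pt]{article}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}
\newcommand{\R}{\mathbb{R}}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{A short existence proof for a doubly critical problem involving the fractional Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Ghoussoub and Shakerian that the equation
\[
(-\Delta)^{\frac{\alpha}{2}}u-\gamma\frac{u}{|x|^{\alpha}}
=|u|^{2_\alpha^*-2}u+\frac{|u|^{2_\alpha^*(s)-2}u}{|x|^s}\quad\text{in }\R^n
\]
has a nontrivial weak solution when $0<s<\alpha<2$, $n>\alpha$ and $0\le\gamma<\gamma_H$. Here $2_\alpha^*=\frac{2n}{n-\alpha}$, $2_\alpha^*(s)=\frac{2(n-s)}{n-\alpha}$, and $\gamma_H$ is the sharp fractional Hardy constant. The solution is found by direct minimization: after rearrangement and dilation, Hardy's inequality bounds every competitor from below on the unit ball. The proof needs no extension problem, Palais-Smale sequence, energy threshold or refined Sobolev inequality. The same scheme recovers their theorem on extremals for the fractional Hardy-Sobolev inequality.
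\end{abstract}

\section{Introduction}

This note is concerned with the following problem, in which the fractional Laplacian is coupled with a Hardy potential and two critical powers:
\begin{equation}\label{main}
\left\{\begin{array}{rll}
(-\Delta)^{\frac{\alpha}{2}}u-\gamma\frac{u}{|x|^{\alpha}}
&=|u|^{2_\alpha^*-2}u+\frac{|u|^{2_\alpha^*(s)-2}u}{|x|^s}&\text{in }\R^n\\
u&>0&\text{in }\R^n.
\end{array}\right.
\end{equation}
Throughout, $0\le s<\alpha<2$, $n>\alpha$, $2_\alpha^*:=\frac{2n}{n-\alpha}$ and $2_\alpha^*(s):=\frac{2(n-s)}{n-\alpha}$. The parameter $\gamma$ lies below the sharp Hardy constant $\gamma_H:=2^\alpha\frac{\Gamma^2(\frac{n+\alpha}{4})}{\Gamma^2(\frac{n-\alpha}{4})}$. The operator $(-\Delta)^{\frac{\alpha}{2}}$ is the Fourier multiplier with symbol $|2\pi\xi|^\alpha$, and $H^{\frac{\alpha}{2}}(\R^n)$ denotes the homogeneous space obtained by completing $C_0^\infty(\R^n)$ in the norm $\|(-\Delta)^{\frac{\alpha}{4}}u\|_{L^2}$.

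The analogue of (\ref{main}) for the $p$-Laplacian was solved by Filippucci, Pucci and Robert \cite{FPR}. Ghoussoub and Shakerian \cite{GS} solved (\ref{main}) itself, working with the Caffarelli-Silvestre extension \cite{CS}. Related equations were then treated in \cite{AMS}, \cite{Chen} and \cite{YW}. Su and Chen \cite{SC}, who allow several weighted powers, and Li and Yang \cite{LY}, who allow a convolution term, avoid the extension by means of Morrey space refinements of the Sobolev inequality in the spirit of Palatucci and Pisante \cite{PP}. Li and Yang point out that their inequality simplifies the proof in \cite{GS}, and theirs is the simplest earlier approach known to us. It keeps the plan of \cite{FPR} and \cite{GS}: find extremals for two inequalities, use them to place a mountain pass level below a threshold, and deduce that neither nonlinear term vanishes along a Palais-Smale sequence. The refined inequality then supplies a rescaling with a nonzero weak limit.

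The extremals in question are those of
\begin{equation}\label{mu}
\mu_{\gamma,s}(\R^n):=\inf_{u\in H^{\frac{\alpha}{2}}(\R^n)\setminus\{0\}}
\frac{\int_{\R^n}|(-\Delta)^{\frac{\alpha}{4}}u|^2dx-\gamma\int_{\R^n}\frac{|u|^2}{|x|^\alpha}dx}
{\big(\int_{\R^n}\frac{|u|^{2_\alpha^*(s)}}{|x|^s}dx\big)^{\frac{2}{2_\alpha^*(s)}}}.
\end{equation}
For $\gamma=0$, see Lieb \cite{Lieb} and J. Yang \cite{Yang}. For $s=0$ and $\gamma>0$, Dipierro, Montoro, Peral and Sciunzi \cite{DMPS} gave a proof that combines rearrangement with the inequality of \cite{PP}. The full picture is the first theorem of \cite{GS}, which we reprove in section 4.

\begin{theorem}\label{thm:ext}
Let $0<\alpha<2$, $0\le s<\alpha<n$ and $\gamma<\gamma_H$.
\begin{enumerate}
\item The infimum $\mu_{\gamma,s}(\R^n)$ is attained if $s>0$, and also if $s=0$ and $\gamma\ge0$.
\item It is not attained if $s=0$ and $\gamma<0$.
\item If $\gamma>0$, or if $\gamma=0$ and $s>0$, then every non-negative minimizer is positive, radial and radially decreasing, and tends to zero at infinity.
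\end{enumerate}
\end{theorem}

Our main purpose is a short proof of the second and main theorem of \cite{GS}. It is given in section 3 and makes no use of Theorem \ref{thm:ext}.

\begin{theorem}\label{thm:main}
Let $0<\alpha<2$, $0<s<\alpha<n$ and $0\le\gamma<\gamma_H$. Then (\ref{main}) has a nontrivial weak solution. It can be taken positive, radial, radially decreasing, and of least energy among all nontrivial weak solutions.
\end{theorem}

Only existence is asserted in \cite{GS}; the other properties come with our construction. As usual, a weak solution is a function $u\in H^{\frac{\alpha}{2}}(\R^n)$ such that
\[
\int_{\R^n}(-\Delta)^{\frac{\alpha}{4}}u\,(-\Delta)^{\frac{\alpha}{4}}\varphi\,dx
=\int_{\R^n}\Big(\gamma\frac{u}{|x|^\alpha}+|u|^{2_\alpha^*-2}u+\frac{|u|^{2_\alpha^*(s)-2}u}{|x|^s}\Big)\varphi\,dx
\]
for every $\varphi\in H^{\frac{\alpha}{2}}(\R^n)$.

The obstacle to compactness is the invariance of the problem under the dilations
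\begin{equation}\label{dil}
T_r[u](x)=r^{\frac{n-\alpha}{2}}u(rx),\qquad r>0.
\end{equation}
We remove it with one observation. Both nonlinear terms in the energy are integrals of a power of $w=|x|^{\frac{n-\alpha}{2}}|u|$ against the Hardy density $u^2/|x|^\alpha$. If together they outweigh the quadratic part, then Hardy's inequality forces $w$ to reach a fixed height $\delta$ at some point. A dilation moves that point to the unit sphere, and if $u$ is radially decreasing we get $u\ge\delta$ on the unit ball. It does not matter which nonlinearity is responsible, so the two never have to be compared.

The devices we combine are classical. Rearranging and dilating to get a nonzero pointwise limit, and then concluding with the Brezis-Lieb lemma, is Lieb's method for the Hardy-Littlewood-Sobolev inequality \cite{Lieb}. Frank and Seiringer \cite[Section 4]{FS} pass from Hardy's inequality to Sobolev's by rearrangement. The constraint is Nehari's \cite{Nehari}, relaxed to an inequality as is common in the study of ground states (see for example \cite{IMN}). The contribution of this note is to show that, through the observation above, they settle (\ref{main}) directly.

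\section{Preliminaries and the variational setting}

We abbreviate $H=H^{\frac{\alpha}{2}}(\R^n)$, $p=2_\alpha^*$ and $q=2_\alpha^*(s)$, so that $2<q\le p$. Functions are real valued, and integrals without a domain are over $\R^n$. For a constant $c=c(n,\alpha)>0$, the scalar product of $H$ is
\begin{equation}\label{gag}
(u,v)_H=c\iint\frac{(u(x)-u(y))(v(x)-v(y))}{|x-y|^{n+\alpha}}\,dxdy,
\end{equation}
and $H$ consists of those $u\in L^p(\R^n)$ for which $[u]^2:=(u,u)_H$ is finite (see \cite{DPV} and \cite{BGV}). We rely on four standard facts.

\begin{enumerate}
\item[(F1)] \emph{The Sobolev and Hardy inequalities} (\cite[Theorem 6.5]{DPV}, \cite{Herbst}). For $u\in H$, we have $\|u\|_{L^p}\le C[u]$ and $\gamma_H\int\frac{u^2}{|x|^\alpha}dx\le[u]^2$.

\item[(F2)] \emph{Local embeddings} (\cite[Theorem 6.7 and Corollary 7.2]{DPV}). If $\Omega$ is a ball or an annulus and $1\le t<p$, then
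\[
\|u\|_{L^t(\Omega)}^2\le C\Big(\iint_{\Omega\times\Omega}\frac{|u(x)-u(y)|^2}{|x-y|^{n+\alpha}}\,dxdy+\int_\Omega u^2dx\Big),
\]
and the restriction map $H\to L^t(\Omega)$ is compact. In particular, a bounded sequence in $H$ has a subsequence that converges both weakly and almost everywhere.

\item[(F3)] \emph{Rearrangement} (\cite[Section 9]{AL}, \cite[Appendix A]{FS}, \cite[Theorem 3.4]{LL}). Let $u\in H$, and let $u^*$ be the symmetric decreasing rearrangement of $|u|$. Then $\|u^*\|_{L^p}=\|u\|_{L^p}$ and $[u^*]\le[u]$, so $u^*\in H$. Moreover, for $t,\tau>0$,
\[
\int\frac{|u|^t}{|x|^\tau}dx\le\int\frac{(u^*)^t}{|x|^\tau}dx,
\]
and if the two sides are finite and equal, then $|u|=u^*$ a.e.

\item[(F4)] \emph{The Brezis-Lieb lemma} (\cite{BL}). If $(u_k)$ is bounded in $L^t(\nu)$, where $\nu$ is a measure and $1\le t<\infty$, and $u_k\to u$ $\nu$-a.e., then $\int|u_k|^td\nu=\int|u|^td\nu+\int|u_k-u|^td\nu+o(1)$.
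\end{enumerate}

For $u\in H$, set
\[
\|u\|^2=[u]^2-\gamma\int\frac{u^2}{|x|^\alpha}dx,\qquad A(u)=\int|u|^pdx,\qquad B(u)=\int\frac{|u|^q}{|x|^s}dx.
\]
Since $\gamma<\gamma_H$, (F1) shows that $\|\cdot\|$ is an equivalent Hilbert norm on $H$. H\"older's inequality gives $B(u)\le(\int u^2|x|^{-\alpha}dx)^{\frac{s}{\alpha}}A(u)^{1-\frac{s}{\alpha}}$, so $H$ embeds continuously in $L^q(|x|^{-s}dx)$ as well as in $L^p$. Hence $A$ and $B$ are of class $C^1$ on $H$.

To serve both theorems, we fix $\kappa\in\{0,1\}$ and consider the energy
\[
\Psi(u)=\frac12\|u\|^2-\frac{\kappa}{p}A(u)-\frac1qB(u).
\]
For $\kappa=1$, its critical points are the weak solutions of the equation in (\ref{main}). The value $\kappa=0$ is needed only in section 4. Define
\begin{align*}
N(u)&:=\langle\Psi'(u),u\rangle=\|u\|^2-\kappa A(u)-B(u),\\
G(u)&:=\Psi(u)-\frac1qN(u)=\Big(\frac12-\frac1q\Big)\|u\|^2+\kappa\Big(\frac1q-\frac1p\Big)A(u).
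\end{align*}
We shall study the minimization problem
\begin{equation}\label{min}
m:=\inf_{u\in\mathcal M}G(u),\qquad\text{where }\mathcal M:=\{u\in H\setminus\{0\}:N(u)\le0\}.
\end{equation}
The set $\mathcal M$ contains all large multiples of any $u\neq0$. Since $G(u)\ge(\frac12-\frac1q)\|u\|^2$, we have $0\le m<\infty$, and minimizing sequences are bounded. Both $N$ and $G$ are invariant under (\ref{dil}).

\section{Proof of Theorem \ref{thm:main}}

The theorem will follow from the case $\kappa=1$ of the next statement.

\begin{proposition}\label{prop}
If $0\le s<\alpha$ and $0\le\gamma<\gamma_H$, then $m$ is attained by a positive, radially non-increasing critical point of $\Psi$.
\end{proposition}

\subsection{Choice of a minimizing sequence}

\begin{lemma}\label{lem:lower}
Let $0\le\gamma<\gamma_H$, and define $\delta>0$ by $\delta^{p-2}+\delta^{q-2}=\gamma_H-\gamma$. For every $u\in\mathcal M$ there is $r>0$ such that $v=T_r[u^*]$ satisfies
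\[
v\in\mathcal M,\qquad G(v)\le G(u),\qquad v\ge\delta\ \text{ on the unit ball.}
\]
\end{lemma}

\begin{proof}
By (F3) and $\gamma\ge0$, we have $\|u^*\|\le\|u\|$, $A(u^*)=A(u)$ and $B(u^*)\ge B(u)$. Thus $u^*\in\mathcal M$ and $G(u^*)\le G(u)$, and the same holds for every $T_r[u^*]$.

Let $w(x)=|x|^{\frac{n-\alpha}{2}}u^*(x)$. Since $\frac{n-\alpha}{2}(p-2)=\alpha$ and $\frac{n-\alpha}{2}(q-2)=\alpha-s$,
\[
(u^*)^p=w^{p-2}\,\frac{(u^*)^2}{|x|^\alpha}\qquad\text{and}\qquad\frac{(u^*)^q}{|x|^s}=w^{q-2}\,\frac{(u^*)^2}{|x|^\alpha}.
\]
Hardy's inequality therefore gives
\[
0\ge N(u^*)\ge\int\big(\gamma_H-\gamma-w^{p-2}-w^{q-2}\big)\frac{(u^*)^2}{|x|^\alpha}\,dx.
\]
If $w<\delta$ throughout $\R^n\setminus\{0\}$, the last integral would be positive. So $w(x_0)\ge\delta$ for some $x_0\ne0$. Take $r=|x_0|$. For $|x|\le1$, the monotonicity of $u^*$ yields $T_r[u^*](x)\ge r^{\frac{n-\alpha}{2}}u^*(x_0)=w(x_0)\ge\delta$.
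\end{proof}

\subsection{Passage to the limit}

\begin{lemma}\label{lem:limit}
Let $\gamma<\gamma_H$. If a minimizing sequence $(u_k)$ for (\ref{min}) converges weakly in $H$ and a.e. to some $u\ne0$, then $u\in\mathcal M$, $G(u)=m$ and $\Psi'(u)=0$.
\end{lemma}

\begin{proof}
Put $v_k=u_k-u$. Weak convergence gives $\|u_k\|^2=\|u\|^2+\|v_k\|^2+o(1)$, and (F4) gives the same splitting for $A$ and $B$. Hence
\[
N(u)+N(v_k)\le o(1)\qquad\text{and}\qquad G(u)+G(v_k)=m+o(1).
\]
Suppose $N(u)>0$. For large $k$ we then have $N(v_k)<0$, so $v_k\in\mathcal M$ and $G(v_k)\ge m$. This forces $G(u)\le0$, which is impossible since $u\ne0$. Therefore $u\in\mathcal M$. As $G(v_k)\ge0$, it follows that $G(u)=m$.

If $N(u)<0$, then $tu\in\mathcal M$ and $G(tu)<m$ for $t$ slightly less than $1$. So $N(u)=0$, and $u$ minimizes $\Psi$ on $\{v\ne0:N(v)=0\}$, where $\Psi=G$. Moreover,
\[
\langle N'(u),u\rangle=\langle N'(u),u\rangle-2N(u)=-\kappa(p-2)A(u)-(q-2)B(u)<0.
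\]
By the Lagrange multiplier rule, $\Psi'(u)=\lambda N'(u)$ for some $\lambda\in\R$. Testing with $u$ gives $0=N(u)=\lambda\langle N'(u),u\rangle$, so $\lambda=0$.
\end{proof}

\subsection{End of the proof}

By Lemma \ref{lem:lower}, there is a minimizing sequence of non-negative, radially non-increasing functions $u_k$ with $u_k\ge\delta$ on the unit ball. It is bounded, so a subsequence converges weakly and a.e. to some $u\in H$. The limit is non-negative and radially non-increasing, and $u\ge\delta$ on the unit ball. By Lemma \ref{lem:limit}, $u$ attains $m$ and $\Psi'(u)=0$.

If $u$ were not positive, it would vanish outside some ball. Take $0\le\varphi\in C_0^\infty(\R^n)$, not identically zero, supported outside the closure of that ball. The equation gives $(u,\varphi)_H=0$, whereas (\ref{gag}) gives
\begin{equation}\label{pos}
(u,\varphi)_H=-2c\iint\frac{\varphi(x)u(y)}{|x-y|^{n+\alpha}}\,dxdy<0.
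\end{equation}
This proves Proposition \ref{prop}.

For $\kappa=1$, the function $u$ is a positive weak solution of (\ref{main}). Any nontrivial weak solution $v$ has $N(v)=0$, so $\Psi(v)=G(v)\ge m=\Psi(u)$. Theorem \ref{thm:main} is proved. \qed

\begin{remark}\label{rem:strict}
Above, ``radially decreasing'' is understood in the non-strict sense. The decrease is in fact strict, for any nonzero critical point $u=u^*$ of $\Psi$ with $\gamma\ge0$, by a standard reflection argument. Suppose $u$ is constant on $\{a<|x|<b\}$. Let $\Sigma=\{x_1<\frac{a+b}{2}\}$, and let $\sigma$ be the reflection in $\partial\Sigma$. The function $z=u-u\circ\sigma$ is non-negative on $\Sigma$ and vanishes on a small ball $D\subset\Sigma$ centered at $\frac{3a+b}{4}e_1$. It is not identically zero, since otherwise $u\in L^p$ would be periodic in $x_1$. Take $0\le\varphi\in C_0^\infty(D)$, not identically zero. As $\gamma u|x|^{-\alpha}+\kappa u^{p-1}+u^{q-1}|x|^{-s}$ is radially non-increasing, testing the equation with $\varphi-\varphi\circ\sigma$ gives $(z,\varphi)_H\ge0$. But, as in (\ref{pos}),
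\[
(z,\varphi)_H=-2c\int_D\int_\Sigma\varphi(x)z(y)\Big(\frac1{|x-y|^{n+\alpha}}-\frac1{|x-\sigma y|^{n+\alpha}}\Big)dydx<0.
\]
\end{remark}

\section{Proof of Theorem \ref{thm:ext}}

From now on $\kappa=0$, and $I_{\gamma,s}(u)=\|u\|^2/B(u)^{2/q}$ denotes the quotient in (\ref{mu}). For $u\ne0$ and $t>0$, we have $tu\in\mathcal M$ exactly when $t^{q-2}\ge\|u\|^2/B(u)$. Therefore
\begin{equation}\label{ray}
\min\{G(tu):t>0,\ tu\in\mathcal M\}=\Big(\frac12-\frac1q\Big)I_{\gamma,s}(u)^{\frac{q}{q-2}}.
\end{equation}
It follows that every minimizer for (\ref{min}) is an extremal for (\ref{mu}), and that every extremal has a positive multiple which is a minimizer for (\ref{min}).

\medskip
\noindent\emph{Proof of (1).} For $\gamma\ge0$, apply Proposition \ref{prop}. It remains to treat $\gamma<0$ and $s>0$, where rearrangement is not available. We replace Lemma \ref{lem:lower} by a pigeonhole argument on dyadic annuli, modelled on the proof of Lions' vanishing lemma \cite{Lions}. For $j\in\mathbb Z$, let $\Omega_j=\{2^j<|x|<2^{j+1}\}$ and
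\[
Q_j(u)=c\iint_{\Omega_j\times\Omega_j}\frac{|u(x)-u(y)|^2}{|x-y|^{n+\alpha}}\,dxdy+|\gamma|\int_{\Omega_j}\frac{u^2}{|x|^\alpha}dx,
\qquad B_j(u)=\int_{\Omega_j}\frac{|u|^q}{|x|^s}dx.
\]
If $u\in\mathcal M$, then $\sum_jQ_j(u)\le\|u\|^2\le\sum_jB_j(u)<\infty$. So there is $j$ with $B_j(u)>0$ and $Q_j(u)\le B_j(u)$. Replacing $u$ by $T_{2^j}[u]$, we may assume $j=0$. Since $q<p$, (F2) gives
\[
0<B_0(u)^{\frac2q}\le CQ_0(u)\le CB_0(u),
\]
with $C$ independent of $u$. Thus $B_0(u)\ge\varepsilon:=C^{-\frac{q}{q-2}}$.

We may therefore choose a minimizing sequence with $B_0(u_k)\ge\varepsilon$ for all $k$. By (F2), a subsequence converges weakly in $H$, a.e., and strongly in $L^q(\Omega_0)$. Its limit $u$ has $B_0(u)\ge\varepsilon$, so it is a minimizer by Lemma \ref{lem:limit}.

\medskip
The arguments for the last two parts are essentially those of \cite{GS}.

\medskip
\noindent\emph{Proof of (2).} Let $s=0$ and $\gamma<0$. For nonzero $\varphi\in C_0^\infty(\R^n)$, we have $I_{\gamma,0}(\varphi(\cdot-y))\to I_{0,0}(\varphi)$ as $|y|\to\infty$. By density, $\mu_{\gamma,0}(\R^n)\le\mu_{0,0}(\R^n)$. Hence every $u\ne0$ satisfies
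\[
I_{\gamma,0}(u)>I_{0,0}(u)\ge\mu_{0,0}(\R^n)\ge\mu_{\gamma,0}(\R^n).
\]

\noindent\emph{Proof of (3).} Let $u\ge0$ be an extremal. By (F3), $\|u^*\|\le\|u\|$ and $B(u^*)\ge B(u)$, and minimality turns both into equalities. If $\gamma>0$, the first equality and $[u^*]\le[u]$ imply $\int u^2|x|^{-\alpha}dx=\int(u^*)^2|x|^{-\alpha}dx$. If $s>0$, we use the second equality instead. In either case the equality statement in (F3) gives $u=u^*$. Being radially non-increasing and in $L^p$, the function $u$ tends to zero at infinity.

Finally, a positive multiple of $u$ is a minimizer for (\ref{min}). It is then a critical point of $\Psi$, by Lemma \ref{lem:limit} applied to a constant sequence. So $u$ is positive by the argument leading to (\ref{pos}), and strictly decreasing by Remark \ref{rem:strict}. \qed

\end{document}
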